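\documentclass[11pt]{llncs}
\usepackage{amsmath,amssymb}

\newcommand{\ket}[1]{| #1 \rangle}
\newcommand{\bra}[1]{\langle #1 |}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title{Tight bounds for parallel quantum search with repeated items and unreliable databases}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
A database with $N$ addresses can be queried at $d$ addresses in parallel, and we must find one location for each of $k$ given items. Grover and Radhakrishnan determined the quantum complexity of this task to within a factor $\sqrt{\log d}$. We determine it to within a constant factor, in the more general setting where the $i$th item is promised to occur at least $m_i$ times. If $m_1\le\dots\le m_k$ and $\sum_i m_i\le N/4$, the number of parallel queries needed is
\[
\Theta\Bigg(1+\sqrt{\frac Nd\min\Big\{1,\max_i\frac{\lg 2i}{m_i}\Big\}}
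+\frac1d\sqrt{\sum_i\frac N{m_i}}\Bigg).
\]
When all $m_i=1$ the logarithm disappears, and the lower bound of Grover and Radhakrishnan is attained. When the items are frequent, a factor $\sqrt{\log k}$ can be unavoidable. The upper bound holds even if every lookup is a bounded-error quantum subroutine. In fact, we show that every parallel query algorithm can tolerate such lookups at the cost of a constant factor.
\end{abstract}

\section{Introduction}

Searching a database means finding an address at which a given item is stored. For a database of size $N$, Grover's algorithm~\cite{Grover} does this with $O(\sqrt N)$ queries. Boyer, Brassard, H{\o}yer and Tapp~\cite{BBHT} reduced this to $O(\sqrt{N/m})$ for an item that occurs at least $m$ times. Zalka~\cite{Zalka} proved that making $d$ queries at a time speeds up the search for one item by a factor of only $\sqrt d$.

Grover and Radhakrishnan~\cite{GR} considered $k$ items and $d$ queries at a time, for $k,d\le\sqrt N$. They proved that
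\begin{equation}\label{eq:GR}
\Omega\left(\sqrt{\frac{Nk}{d\min\{d,k\}}}\right)
\end{equation}
parallel queries are needed. Their algorithm, analysed with one location per item, exceeds this by a factor $\sqrt{\lg d}$ when $\sqrt d<k\le d\lg d$. The parallel model has since been developed by Jeffery, Magniez and de Wolf~\cite{JMW} and by Carolan, Gilani and Vempati~\cite{CGV}, who still state the bound up to logarithmic factors. For repeated items and $d=1$, D\"urr, Heiligman, H{\o}yer and Mhalla~\cite{DHHM} showed that $O(\sqrt{Nk})$ queries suffice. Elbassioni and Ray~\cite{ER} handle repeated items with $k$ simultaneous searches and an extra factor $\log N$.

In this paper we settle the problem for every degree of parallelism and every list of promised multiplicities. Suppose the $i$th item occurs at least $m_i$ times, where $1\le m_1\le\dots\le m_k$. Let $q(N,d,\mathbf m)$ be the least number of parallel queries with which a quantum algorithm can locate all $k$ items. Put
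\begin{equation}\label{eq:R}
C=N\min\Big\{1,\max_i\frac{\lg 2i}{m_i}\Big\},\qquad
H=\sum_{i=1}^k\frac N{m_i},\qquad
R=1+\sqrt{\frac Cd}+\frac{\sqrt H}d .
\end{equation}
Theorems~\ref{thm:lb} and~\ref{thm:ub} give absolute constants $c_1,c_2>0$ such that, whenever $\sum_i m_i\le N/4$,
\[
c_1R\le q(N,d,\mathbf m)\le c_2R .
\]
Three special cases show what this formula contains.
\begin{itemize}
\item If all $m_i=1$, we have the problem of~\cite{GR}, with $C=N$ and $H=Nk$. So (\ref{eq:GR}) is tight for all $d\le N$ and $k\le N/4$, however often the items really occur.
\item If all $m_i=m\ge\lg 2k$ and $k\le d$, the answer is $\Theta(1+\sqrt{N\lg(2k)/(md)})$. Here finding $k$ items costs a factor $\sqrt{\lg 2k}$ more than finding one, apart from the additive constant. No such loss occurs for $m=1$.
\item If $d=1$, the answer is $\Theta(\sqrt{\sum_i N/m_i})$. Repeated use of~\cite{BBHT} gives the bound $\sum_j\sqrt{N/(m_1+\dots+m_j)}$, which is larger by a factor $\sqrt{\log k}$ when $m_i=i$.
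\end{itemize}

Theorem~\ref{thm:noisy} shows that the upper bound survives when the entries are computed by bounded-error subroutines. For sequential queries, this kind of robustness is known for search~\cite{HMW}, for reading the whole database~\cite{BNRW}, and in general~\cite{BJY}. With parallel queries, $d$ simultaneous lookups must all be right, and majority voting costs a factor $\log d$. We remove this factor for all algorithms. This also proves the upper-bound half of a composition formula proposed in~\cite{CGV}.

Only queries are counted. Our algorithm entangles the $d$ query registers, unlike that of~\cite{GR}, and we make no claim about its gate count or memory.

\subsection{Background and notation}

\paragraph{Database search:} A database is a function $f:[N]\to\{0,1\}^w$, accessed through the unitary $T_f\ket a\ket z=\ket a\ket{z\oplus f(a)}$. A \emph{parallel query} is one application of $T_f^{\otimes d}$. Operations independent of $f$ are free. Any of the $d$ queries can be controlled by a qubit, because $T_f$ acts trivially when its second register is in uniform superposition. We assume that some string in $\{0,1\}^w$ is not among the items sought, and call it \emph{blank}. We write $\lg$ for $\log_2$. Figure~\ref{fig:problem} states the problem.

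\begin{figure}
\framebox{\parbox{0.96\textwidth}{
\begin{description}
\item[Input:] Distinct items $y_1,\dots,y_k$, integers $1\le m_1\le\dots\le m_k$, and access to $T_f^{\otimes d}$.
\item[Promise:] For each $i$, at least $m_i$ addresses hold $y_i$.
\item[Goal:] With probability at least $3/4$, output addresses $a_1,\dots,a_k$ such that $f(a_i)=y_i$ for all $i$.
\end{description}}}
\caption{The problem}
\label{fig:problem}
\end{figure}

\paragraph{Flexible circuits:} We design our algorithms in a more permissive model. A \emph{flexible circuit} proceeds in \emph{steps}. A step has any finite number of simultaneous query slots, each with a control qubit. Its \emph{width} is the number of controls equal to $1$. The \emph{work} of the circuit on a given database is the sum, over its steps, of the expected width in the state entering that step. Intermediate measurements are allowed, since deferring them changes neither the number of steps nor the work.

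\section{Lower bound}

\begin{theorem}\label{thm:lb}
If $\sum_i m_i\le N/4$, every quantum algorithm for the problem in Figure~\ref{fig:problem} makes $\Omega(R)$ parallel queries.
\end{theorem}

For the term $\sqrt H/d$ we use the following case of the spectral adversary bound (Barnum, Saks and Szegedy~\cite{BSS}; see~\cite{HLS} for general alphabets).

\begin{theorem}\label{thm:adv}
Let $\Gamma\ne0$ be a symmetric nonnegative matrix with zero diagonal, indexed by a set of databases. Obtain $\Gamma_a$ from $\Gamma$ by setting to zero the entries $(f,g)$ with $f(a)=g(a)$. An algorithm that identifies each database in the set with probability at least $3/4$ applies $T_f$ at least $\Omega(\|\Gamma\|/\max_a\|\Gamma_a\|)$ times.
\end{theorem}

The term $\sqrt{C/d}$ needs two lemmas. The first bounds the growth of an acceptance probability in the complex plane. Its proof replaces input bits by qubits, as in the recording method~\cite{Zhandry,CFHL}, but here the resulting evolution is not unitary.

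\begin{lemma}\label{lm:growth}
Suppose an algorithm makes $q\ge1$ parallel queries to a bit string $b$. Let the polynomial $P(z)$ be its acceptance probability when the bits are independently $1$ with probability $z$. Then for all complex $z$ with $|z|\le1$,
\[
|P(z)|\le\exp(260\,q^2d\,|z|).
\]
\end{lemma}

\begin{proof}
Let $b$ have $n$ bits, and put $x_a=(-1)^{b_a}$. Use the Hadamard basis for the answer qubits. A parallel query $O(x)$ then multiplies each basis state by $\prod_{a\in J}x_a$, for a set $J$ of size at most $d$ that depends on the state. The acceptance probability on $b$ is
\[
\bra0V_{2q}O(x)V_{2q-1}\cdots V_1O(x)V_0\ket0 ,
\]
where the $V_t$ have norm at most $1$ and do not depend on $x$. We get $P(z)$ from this polynomial by reducing modulo the relations $x_a^2=1$ and then setting each $x_a$ to $1-2z$.

Choose $s$ with $s^2=4z(1-z)$, and let
\[
X=\begin{pmatrix}1-2z&s\\ s&2z-1\end{pmatrix}.
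\]
Then $X^2=I$ and $\bra0X\ket0=1-2z$. Add $n$ auxiliary qubits, and form $\widehat O$ from $O(x)$ by replacing $x_a$ with $X$ acting on the $a$th of them. It follows that
\[
P(z)=\bra{0,0^n}V_{2q}\widehat OV_{2q-1}\cdots V_1\widehat OV_0\ket{0,0^n}.
\]

Let $\gamma=1-1/(4q)$ and $D_t=\operatorname{diag}(1,\gamma^t)$. The operator $D_t^{\otimes n}$ on the auxiliary qubits fixes $\ket{0^n}$ and commutes with all the $V$'s. Hence
\[
|P(z)|\le\prod_{t=1}^{2q}\big\|D_t^{\otimes n}\,\widehat O\,(D_{t-1}^{-1})^{\otimes n}\big\| .
\]
Each operator on the right is block diagonal. Each block is a tensor product of at most $d$ copies of $D_tXD_{t-1}^{-1}$ with copies of $\operatorname{diag}(1,\gamma)$, and the latter have norm $1$. Since $\gamma^{2q}\ge1/2$, the entries of $D_tXD_{t-1}^{-1}$ are bounded in absolute value by those of
\[
2|z|I+\begin{pmatrix}1&2|s|\\ 2|s|&\gamma\end{pmatrix}.
\]
As $|s|^2\le8|z|$, the norm of this matrix is at most
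\[
2|z|+1+\frac{4|s|^2}{1-\gamma}\le1+130\,q|z| .
\]
Therefore $|P(z)|\le(1+130q|z|)^{2qd}$, which gives the claim.
\qed
\end{proof}

The second lemma uses moment matching, a classical technique for lower bounds on estimating support size~\cite{WY}. Kayal, Magniez, Sen and Szab\'o~\cite{KMSS} apply it to sequential quantum queries by changing one multiplicity at a time, as we do below. Lemma~\ref{lm:growth} is what lets the argument distinguish $q^2d$ from $(qd)^2$.

\begin{lemma}\label{lm:match}
Let $\sum_i m_i\le N/4$, let $1\le h\le k$, and put $\rho=20(m_h+\lg2h)/N$. If $h\rho\le1/18$ and an algorithm solves the problem with $q\ge1$ parallel queries, then $q^2d\rho=\Omega(\lg2h)$.
\end{lemma}

\begin{proof}
For each $j>h$, store $y_j$ at $m_j$ fixed addresses. At least $3N/4$ addresses remain free. Given $z\in[0,1]^h$, draw independent bits $b_{j,a}$, for $j\le h$ and free $a$, with $\Pr[b_{j,a}=1]=z_j$. Let $f(a)=y_j$ for the least $j$ with $b_{j,a}=1$, and let $f(a)$ be blank if there is none. Run the algorithm on $f$. Let $\Phi(z)$ be the probability that, for every $j\le h$, the output $a_j$ is free and $b_{j,a_j}=1$. This function has three properties.

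\begin{enumerate}
\item If some $z_j=0$, then $\Phi(z)=0$.

\item If $z\in[\rho,2\rho]^h$, then $\Phi(z)\ge0.74$. Indeed, for $j\le h$ the number of copies of $y_j$ is binomial, with mean at least
\[
\tfrac34N\rho(1-2h\rho)\ge13(m_h+\lg2h).
\]
By the Chernoff bound it is below $m_h$ with probability at most $e^{-5(1+\lg2h)}\le1/(100h)$. So the promise holds with probability at least $0.99$. Every correct output counts towards $\Phi$.

\item With the other coordinates fixed in $[0,1]$, $\Phi$ is a polynomial in $z_j$ whose absolute value on the circle $|z_j|=18\rho$ is at most $M=\exp(c\,q^2d\rho)$, for an absolute constant $c$. To see this, fix all bits $b_{j',a}$ with $j'\ne j$. A parallel query to $f$ can be simulated with two parallel queries to the remaining bits, and one more query tests the output. Apply Lemma~\ref{lm:growth} with $3q$ in place of $q$, and average over the fixed bits.
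\end{enumerate}

We next construct two distributions for $z_j$. Put $\epsilon=\min\{1,2/h\}$ and $r=\lfloor\log_{11}(1/\epsilon)\rfloor$. Take the nodes $u_0=\rho$ and $u_l=\rho(1+l/r)$ for $1\le l\le r$. The Lagrange coefficients for extrapolating from these nodes to $0$ are $c_l=\prod_{l'\ne l}u_{l'}/(u_{l'}-u_l)$. They satisfy $\sum_lc_l=1$ and, with $0^0=1$,
\[
\sum_l|c_l|\le\sum_l\frac{(2r)^r}{l!\,(r-l)!}=\frac{(4r)^r}{r!}\le11^r\le\frac1\epsilon .
\]
For any polynomial $P$, the residue theorem gives
\begin{equation}\label{eq:hermite}
P(0)-\sum_lc_lP(u_l)=\frac1{2\pi\mathrm i}\oint_{|\zeta|=18\rho}
\frac{P(\zeta)}{\zeta}\prod_{l=0}^r\frac{u_l}{u_l-\zeta}\,\mathrm d\zeta .
\end{equation}
If $|P|\le M$ on the circle, the right side has absolute value at most $8^{-(r+1)}M$.

Write $c_l^\pm=\max\{\pm c_l,0\}$ and $\kappa=1-\epsilon\sum_lc_l^+\ge0$. With $\delta_u$ denoting a unit mass at $u$, both
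\[
\nu_1=\kappa\delta_\rho+\epsilon\sum_lc_l^+\delta_{u_l}
\qquad\text{and}\qquad
\nu_0=\kappa\delta_\rho+\epsilon\delta_0+\epsilon\sum_lc_l^-\delta_{u_l}
\]
are probability distributions. Their difference is $\nu_0-\nu_1=\epsilon(\delta_0-\sum_lc_l\delta_{u_l})$.

By property 2, the mean of $\Phi$ under $\nu_1^{\otimes h}$ is at least $0.74$. By property 1, its mean under $\nu_0^{\otimes h}$ is at most $(1-\epsilon)^h\le e^{-2}$. Pass from one product to the other one coordinate at a time. By property 3 and (\ref{eq:hermite}), each change moves the mean by at most $\epsilon8^{-(r+1)}M$. Since $h\epsilon\le2$, we obtain
\[
\tfrac12\le2\cdot8^{-(r+1)}M,
\]
and so $M\ge2^{r+1}$. The lemma follows because $r+1=\Omega(\lg2h)$.
\qed
\end{proof}

\begin{proof}[of Theorem~\ref{thm:lb}]
Suppose an algorithm makes $q$ parallel queries.

\paragraph{The terms $\sqrt H/d$ and $1$:} Let $n_i=1+\lceil N^2/(2Hm_i^2)\rceil$. Reserve for $y_i$ a collection of $n_i$ groups of $m_i$ addresses, with all groups disjoint. There is room, since $\sum_in_im_i\le2\sum_im_i+N/2\le N$. Consider the databases in which each $y_i$ fills exactly one of its groups and all other addresses are blank. A correct output identifies such a database.

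Set $\Gamma[f,g]=(n_i-1)^{-1/2}$ if $f$ and $g$ differ only in the group chosen for $y_i$, and set all other entries to $0$. The rows have equal sums, so
\[
\|\Gamma\|=\sum_i\sqrt{n_i-1}\ge\sqrt{H/2}.
\]
If $a$ is reserved for $y_i$, then $\Gamma_a$ is the matrix of a disjoint union of stars, each with $n_i-1$ edges of weight $(n_i-1)^{-1/2}$. Thus $\|\Gamma_a\|=1$. For unreserved $a$ we have $\Gamma_a=0$. Theorem~\ref{thm:adv} gives $qd=\Omega(\sqrt H)$, and in particular $q\ge1$.

\paragraph{The term $\sqrt{C/d}$:} It is enough to show, for each $i$, that
\begin{equation}\label{eq:target}
q^2d=\Omega\left(\frac{N\lg2i}{m_i+\lg2i}\right).
\end{equation}
Let $i_0$ be a sufficiently large constant. If $i\ge i_0$, take $h=\lfloor\sqrt i\rfloor$. The list $m_h,\dots,m_i$ has at least $i/2$ terms, so $m_h\le N/(2i)$. Also $i\le N$. Hence $h\rho\le20(1+\lg2i)/\sqrt i\le1/18$, and Lemma~\ref{lm:match} gives (\ref{eq:target}).

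If $i<i_0$, it suffices to show that $q^2d=\Omega(N/(m_1+1))$. When $m_1+1\le N/360$, this is Lemma~\ref{lm:match} with $h=1$. Otherwise it follows from $q\ge1$.
\qed
\end{proof}

\section{The algorithm}

The algorithm of~\cite{GR} divides the addresses among the $d$ query registers, and its logarithm comes from the most heavily loaded register. The next lemma allows us to control only the expected total load. It is the Las Vegas to Monte Carlo conversion of Belovs and Yolcu~\cite{BY}, applied to the $d$-fold oracle. We include their argument.

\begin{lemma}\label{lm:schedule}
Suppose a flexible circuit has $s\ge1$ steps, and on every permitted oracle it has work at most $W$ and succeeds with probability at least $0.9$. Then some algorithm with $O(s+W/d)$ parallel queries succeeds with probability at least $3/4$. This holds for any family of controlled unitary oracles on a fixed finite-dimensional space.
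\end{lemma}

\begin{proof}
Index the oracles by $f$, and defer all measurements. Split each step into substeps, the $j$th of which serves the active slots of ranks $(j-1)d+1,\dots,jd$. This substep applies a parallel query $O_f$ only to the component of the state whose width exceeds $(j-1)d$. Let $v_f$ be the direct sum of these components over all substeps. Then
\[
\|v_f\|^2=\sum_{\text{steps}}\E\lceil\text{width}/d\rceil\le L,
\qquad\text{where } L=s+W/d .
\]
Let $\xi$ be the initial state and $\psi_f$ the final state. Only queries change the inner product between the runs on $f$ and $g$. Summing these changes gives
\[
\langle\psi_f,\psi_g\rangle-\langle\xi,\xi\rangle
=\langle O_fv_f,O_gv_g\rangle-\langle v_f,v_g\rangle .
\]
Two families of vectors with the same inner products are related by a unitary. So there is a unitary $U$, independent of $f$, with $U(\xi\oplus O_fv_f)=\psi_f\oplus v_f$.

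Let $K=\lceil400L\rceil$, and take $K$ copies of the first summand together with one copy of the second. For $j=1,\dots,K$, apply $O_f$ to the last summand, and then apply $U$ to the $j$th and last summands. This uses $K$ parallel queries and maps
\[
K^{-1/2}(\xi\oplus\dots\oplus\xi\oplus v_f)
\quad\text{to}\quad
K^{-1/2}(\psi_f\oplus\dots\oplus\psi_f\oplus v_f).
\]
Start instead from the unit vector $K^{-1/2}(\xi\oplus\dots\oplus\xi\oplus0)$. The result is within $2\sqrt{L/K}\le0.1$ of $K^{-1/2}(\psi_f\oplus\dots\oplus\psi_f\oplus0)$. Measuring the summand and then the output succeeds with probability at least $0.8$.
\qed
\end{proof}

\begin{theorem}\label{thm:ub}
The problem in Figure~\ref{fig:problem} is solved with probability at least $0.99$ by a flexible circuit with $O(R)$ steps and work $O(dR)$. Consequently $q(N,d,\mathbf m)=O(R)$.
\end{theorem}

We keep one qubit per address and query the addresses whose qubits are $1$, as in van Dam's oracle interrogation~\cite{vanDam}. All the qubits are rotated slowly. At an address holding a wanted item the rotations accumulate, and elsewhere they cancel. Each item is tested after trials of growing length, as in~\cite{BBHT}, on a schedule of its own.

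\begin{proof}
We may assume $d\le N$, since $R=O(1)$ already for $d=N$. Powers of two below are integers. Let $\sigma$ be the least power of two that is at least $\sqrt{N/d}$, and put $\theta=\pi/(2\sigma)$. Then
\[
\frac d{2N}\le\theta^2\le\frac{3d}N .
\]
Let $\lambda$ be the least power of two that is at least $\min\{\sigma,4\sqrt{C/d}\}$. Thus $\lambda\le\sigma$ and $\lambda\le8R$. Put $\tau_i=N/(m_idR)$, so that
\begin{equation}\label{eq:tau}
\sum_i\tau_i=\frac H{dR}\le dR .
\end{equation}

Time is measured in \emph{ticks}. The schedule of $y_i$ consists, for $\ell=1,2,4,\dots,\lambda$ in turn, of $t_i(\ell)$ consecutive \emph{trials} of $\ell$ ticks each, where
\[
t_i(\ell)=
\begin{cases}
1&\text{if }\ell<\tau_i,\\[2pt]
\big\lceil(R/\ell)\sqrt{\tau_i/\ell}\,\big\rceil&\text{if }\ell\ge\tau_i .
\end{cases}
\]
All schedules start together. An item is \emph{live} until it is found or its schedule ends. The circuit is given in Figure~\ref{fig:alg}.

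\begin{figure}
\framebox{\parbox{0.96\textwidth}{
Prepare one qubit in state $\ket0$ for each address. At each tick, until the longest schedule ends, do the following.
\begin{enumerate}
\item Rotate every address qubit by the angle $\theta$.
\item For every address $a$, controlled on its qubit, query $f(a)$ into a scratch register.
\item For every $a$ whose qubit is $1$: if $f(a)$ is not a live item, multiply the state by $-1$; if $f(a)$ is a live item whose trial ends at this tick, write $(1,f(a))$ into a fresh report register for $a$.
\item Repeat the queries of line 2 to clear the scratch registers.
\item Measure the report registers. Record an address for each reported item, which is now found. Flip the qubits of all reporting addresses back to $\ket0$.
\end{enumerate}}}
\caption{A flexible circuit that locates all the items}
\label{fig:alg}
\end{figure}

\paragraph{Number of steps:} Each tick has two steps. Each schedule lasts at most
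\[
\sum_\ell\ell+R\sum_{\ell\ge\tau_i}\sqrt{\tau_i/\ell}\le2\lambda+4R\le20R
\]
ticks, where the sums run over powers of two up to $\lambda$.

\paragraph{The state:} Fix $f$, and let $\mu_i\ge m_i$ be the true number of copies of $y_i$. Given the earlier measurement outcomes, the address qubits are in a product state.

If $f(a)$ is not live, each tick applies to qubit $a$ a rotation by $\theta$ followed by $\operatorname{diag}(1,-1)$. Two such ticks cancel. At the time of the queries, this qubit is therefore $1$ with probability $\sin^2\theta$ or $0$.

If $f(a)=y_i$ is live, then at the $j$th tick of a trial the qubit is in the state $\cos(j\theta)\ket0+\sin(j\theta)\ket1$. It is measured when the trial ends, and is then left in $\ket0$ whatever the outcome. Since $\ell\theta\le\pi/2$, a trial of length $\ell$ fails to find $y_i$ with probability
\begin{equation}\label{eq:fail}
\cos^{2\mu_i}(\ell\theta)\le\exp(-\mu_i\ell^2\theta^2).
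\end{equation}

\paragraph{Correctness:} An item is missed only if its last trial, of length $\lambda$, fails. If $\lambda=\sigma$, then $\lambda\theta=\pi/2$ and this cannot happen. Otherwise $4\sqrt{C/d}\le\lambda<\sqrt{N/d}$. Then $C<N$, and (\ref{eq:R}) gives $m_iC/N\ge\lg2i$ for every $i$. By (\ref{eq:fail}), the probability of missing some item is at most
\[
\sum_i\exp(-8m_iC/N)\le\sum_i(2i)^{-8}<0.01 .
\]

\paragraph{Work:} An address whose item is not live, or is in a trial of length $1$, is queried with probability at most $\theta^2$. Such addresses contribute at most $N\theta^2\le3d$ per step, and so $O(dR)$ in all.

Now consider the trials of $y_i$ of a fixed length $\ell\ge2$. Put $x=\mu_i\ell^2\theta^2$. Each trial that is run contributes at most $2\ell x$ to the work, and fails with probability at most $e^{-x}$. Given that the first of them is reached, their total contribution is at most
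\[
\frac{2\ell x}{1-e^{-x}}\le2\ell(1+x).
\]
They are reached only if all trials of length $\ell/2$ fail. This has probability at most $e^{-Y}$, where $Y=t_i(\ell/2)\,x/4\ge x/4$. Their contribution is thus at most
\[
2\ell(1+4Y)e^{-Y}\le8\ell e^{-Y/2}.
\]
If $\ell'=\ell/2$ is at least $\tau_i$, we also have
\[
Y\ge\frac R{\ell'}\sqrt{\frac{\tau_i}{\ell'}}\cdot m_i\ell'^2\cdot\frac d{2N}
=\frac12\sqrt{\frac{\ell'}{\tau_i}} .
\]
Summing over powers of two, the trials of $y_i$ of length at least $2$ contribute at most
\[
\sum_{\ell<2\tau_i}8\ell+\sum_{\ell\ge2\tau_i}8\ell\exp\Big(-\frac14\sqrt{\frac{\ell}{2\tau_i}}\Big)=O(\tau_i).
\]
By (\ref{eq:tau}), the total work is $O(dR)$. Lemma~\ref{lm:schedule} now gives $q(N,d,\mathbf m)=O(R)$.
\qed
\end{proof}

\subsection{Unreliable databases}

An \emph{unreliable database} for $f$ is a unitary $A=\sum_a\ket a\bra a\otimes A_a$, on a known number of qubits, such that measuring the first $w$ qubits of $A_a\ket0$ gives $f(a)$ with probability at least $3/4$. These probabilities are unknown and may vary with $a$. A parallel query now consists of $d$ controlled calls to $A$ or $A^{-1}$.

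We first turn an unknown bias into an exactly known one. This is a Bernoulli factory in the sense of Keane and O'Brien~\cite{KO}, and Bernstein polynomials are a standard tool for building one~\cite{NP}. We need a version that fixes the number of samples before seeing any, so that all can be drawn in one step.

\begin{lemma}\label{lm:factory}
There are a constant $\beta>0$, a random positive integer $n$ with $\E n<\infty$, and functions $g_n:\{0,\dots,n\}\to[-1,1]$ with the following property. If $S$ is binomial with parameters $n$ and $p$, then $\E g_n(S)=\beta$ for all $p\ge3/4$, and $\E g_n(S)=-\beta$ for all $p\le1/4$. The expectation is over both $n$ and $S$.
\end{lemma}

\begin{proof}
Fix an odd, infinitely differentiable function $\chi$ on $[-1,1]$ that equals $1$ on $[1/2,1]$. Expand it in Chebyshev polynomials as $\chi=\sum_{j\ge1}\alpha_j\mathsf T_j$. The $\alpha_j$ are the Fourier coefficients of the smooth periodic function $\chi(\cos\omega)$, so $\sum_jj^4|\alpha_j|<\infty$.

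Fix $j$ and let $n=j^4$. Give the polynomials of degree at most $j$ the supremum norm on $[0,1]$. The Bernstein operator $(\mathcal BQ)(p)=\E Q(S/n)$ maps this space to itself. Markov's inequality for derivatives gives $\|Q''\|\le4j^4\|Q\|$. Since $S/n$ has mean $p$ and variance at most $1/(4n)$, Taylor's theorem gives
\[
\|\mathcal BQ-Q\|\le\frac{\|Q''\|}{8n}\le\frac{\|Q\|}2 .
\]
So $\mathcal B$ has an inverse of norm at most $2$. Hence there is a polynomial $Q_j$ with $\|Q_j\|\le2$ and $\E Q_j(S/n)=\mathsf T_j(2p-1)$.

Let $\alpha=\sum_j|\alpha_j|$. Choose $n=j^4$ with probability $|\alpha_j|/\alpha$, and put $g_n(S)=\operatorname{sgn}(\alpha_j)Q_j(S/n)/2$. Then $\E g_n(S)=\chi(2p-1)/(2\alpha)$, so we may take $\beta=1/(2\alpha)$.
\qed
\end{proof}

A known bias can be amplified exactly~\cite{BHMT}, and this leads to the following theorem.

\begin{theorem}\label{thm:noisy}
Suppose a flexible circuit using $T_f$ has $s\ge1$ steps and work at most $W$, and solves a problem with probability at least $0.95$. Then the problem can be solved with probability at least $3/4$ using $O(s+W/d)$ parallel queries to any unreliable database for $f$. In particular, $O(R)$ such queries suffice for the problem in Figure~\ref{fig:problem}.
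\end{theorem}

\begin{proof}
We first simulate one call to $T_f$, to any desired accuracy $\eta$, with $O(1)$ steps and $O(1)$ work. The constants will not depend on $\eta$.

In the Hadamard basis of its second register, $T_f$ multiplies $\ket a\ket u$ by $\varepsilon=(-1)^{u\cdot f(a)}$. Our simulation uses $a$ and $u$ only as controls, so it is enough to bound its error and work for fixed $a$ and $u$. Choose a constant $t\ge5$ with $t\equiv1\pmod4$ and $\sin(\pi/(2t))\le\beta$. By scaling down the functions $g_n$, we may assume that $\beta=\sin(\pi/(2t))$.

Let $B$ be the following one-step circuit on fresh qubits. It prepares the distribution of $n$ from Lemma~\ref{lm:factory} in superposition, and makes $n$ simultaneous calls to $A_a$. It counts the number $S$ of answers $v$ with $u\cdot v=0\pmod2$. It then rotates an output qubit so that the observable $Z=\operatorname{diag}(1,-1)$ on that qubit has mean $g_n(S)$. To keep the circuit finite, we replace all values of $n$ above a cutoff $n_0$ by $0$, with $g_0=0$.

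Write $\cos\varphi$ for the mean of $Z$ in $B\ket0$. By Lemma~\ref{lm:factory},
\[
|\cos\varphi-\varepsilon\beta|\le\Pr[n>n_0].
\]
Let $\psi_+$ and $\psi_-$ be the components of $B\ket0$ in the two eigenspaces of $Z$. The operator
\[
G=(2\ket0\bra0-I)\,B^{-1}ZB
\]
preserves the plane spanned by $B^{-1}\psi_+$ and $B^{-1}\psi_-$, which contains $\ket0$. On this plane it is a product of two reflections, and $\bra0G\ket0=\cos\varphi$. So it is a rotation by $\varphi$. As $n_0\to\infty$, the angle $t\varphi$ tends to $(t-\varepsilon)\pi/2$, uniformly in $A$, $a$ and $u$. Modulo $2\pi$, this limit is $0$ if $\varepsilon=1$ and $\pi$ if $\varepsilon=-1$. Hence $G^t\ket0$ is within $\eta$ of $\varepsilon\ket0$ for large $n_0$.

The circuit $G^t$ has $2t$ steps. For large $n_0$ we have $|\cos\varphi|\le1/2$, so $\|\psi_\pm\|^2\ge1/4$. After each $B$, and before each $B^{-1}$, the state is therefore $c_+\psi_++c_-\psi_-$ with $|c_\pm|^2\le4$. The width of the corresponding step is the content of the register $n$, which commutes with $Z$. Its expectation is thus at most $4\,\E n$, and the work of $G^t$ is at most $8t\,\E n=O(1)$.

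Now let the given circuit have $M$ query slots in all, and take $\eta=1/(100M^2)$. Replace every slot by this simulation, with fresh qubits and under the control of the slot's control qubit. The simulations belonging to one step run side by side. Between the original steps, the state stays within $M\eta$ of the ideal state. So the success probability, and the probability that any given slot is active, change by at most $M\eta$. The new circuit has $O(s)$ steps and work $O(W+1)$, and it succeeds with probability at least $0.9$. Lemma~\ref{lm:schedule} gives the first claim, and Theorem~\ref{thm:ub} then gives the second.
\qed
\end{proof}

Theorem~\ref{thm:noisy} has two further consequences. First, take the circuit that reads all $N$ entries in one step, and let $d=N$. Then an unreliable database can be read in full with $O(1)$ rounds of $N$ calls. This attains the $O(N)$ total of~\cite{BNRW} in constant query depth.

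Second, write $Q^{d\|}$ for bounded-error complexity with $d$ queries at a time, and let $F$ and $G$ be Boolean functions. An algorithm for $G$ serves as an unreliable database for the input of $F$. Hence
\[
Q^{d_1d_2\|}(F\circ G)=O\big(Q^{d_1\|}(F)\,Q^{d_2\|}(G)\big).
\]
This is the upper bound in the composition question of~\cite{CGV}. We do not address the lower bound in that question.

\end{document}
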